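\documentclass{amsproc}
\usepackage{amsmath,amssymb}

\def\CC{{\bf C}}
\def\QQ{{\bf Q}}
\def\RR{{\bf R}}
\def\ZZ{{\bf Z}}
\def\PP{{\bf P}}
\def\HH{{\bf H}}
\def\del{{\partial}}
\def\cM{{\mathcal M}}
\def\cS{{\mathcal S}}
\def\cE{{\mathcal E}}
\def\cU{{\mathcal U}}
\def\cR{{\mathcal R}}
\DeclareMathOperator{\ess}{ess}
\DeclareMathOperator{\ord}{ord}
\newcommand{\dra}{\dashrightarrow}

\newtheorem{lemma}{LEMMA}[section]
\newtheorem{theorem}[lemma]{THEOREM}
\newtheorem{prop}[lemma]{PROPOSITION}
\newtheorem{definition}[lemma]{DEFINITION}
\theoremstyle{definition}
\newtheorem{example}[lemma]{EXAMPLE}

\title[The special fibration of a compact complex manifold]
{The canonical special fibration of an arbitrary compact complex manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A compact complex manifold is special if it has no fibration onto a
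positive dimensional orbifold of general type. We prove that every compact
complex manifold, and more generally every compact smooth orbifold, has a
unique almost holomorphic fibration with special general fibers and with
an orbifold base of general type. This fibration, the core, was known for
projective manifolds (Campana, Lu) and in Fujiki's class $\mathcal C$
(Campana). We need no K\"ahler hypothesis of any kind. The fibers are
special over a Zariski open set, every special subvariety through a very
general point is contracted, and the fibration is defined by tensors of
bounded degree.

We also construct the core in arbitrary proper families. It follows that
the general fiber of the algebraic reduction of any compact complex
manifold is special, and so has a surjective Albanese map. Two examples
show which parts of the projective theory do not extend.
\end{abstract}

\maketitle

\section{Introduction and earlier work}

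We have two goals. The first is to remove the projectivity hypothesis from
the main theorem of Lu's paper \cite[Theorem 4.1]{Lu}, putting nothing in
its place: every compact complex manifold splits canonically into special
fibers over an orbifold base of general type (Theorem~\ref{Main}). The
second is to draw the consequences for non-K\"ahler manifolds. In
particular, the general fibers of every algebraic reduction are special
(Theorem~\ref{algred}).

The fibration in question is Campana's core. Campana established it for
manifolds in Fujiki's class $\mathcal C$, that is, bimeromorphic to compact
K\"ahler manifolds, and proved that its very general fibers are special and
its orbifold base is of general type \cite{Ca04}. He extended this to smooth
orbifolds in that class in \cite{Ca11}; see also \cite{Lu2}. These
constructions rest on the compactness of the components of the cycle space,
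which fails outside $\mathcal C$. The introduction of \cite{Ca26} points to
this failure as a main obstacle to classification in the non-K\"ahler case.
The additivity of the Kodaira dimension over a base of general type, used
in \cite{Lu} and \cite{Ca04}, fails as well (Example~\ref{ex1}).

We follow the outline of Campana's second construction, in which the core
appears as the highest fibration of general type. The new step is
Theorem~\ref{rel}, which assembles the cores of the fibers of any proper
map into one meromorphic map. We record the core of a fiber as a linear
space of tensors. It then becomes a point of a Grassmann bundle, which is
proper over the base by Grauert's theorem and takes the place of the cycle
space. The use of direct images to produce meromorphic functions is
classical, see \cite[\S12]{Ue}. The two deep results that we quote, from
\cite{HMX} and \cite{CP}, are applied only to projective quotients of the
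given manifold.

Specialness is understood in Campana's sense, through fibrations of general
type. Lu uses the largest $p$, written $\kappa'_+(X)$, for which
$\Omega^p_X$ has a saturated line subsheaf of Kodaira dimension $p$. In
$\mathcal C$ the two approaches agree, by the lemma of
Castelnuovo--De Franchis and Bogomolov. Example~\ref{ex2} shows that they
differ outside $\mathcal C$, and that the theorem is false there if
specialness is read as $\kappa'_+=0$.

\section{Preliminaries on orbifolds, tensors and fibrations}

The notions in this section are those of \cite{Ca04,Ca11,Lu}. We give
proofs in order to make clear that no K\"ahler metric is involved.

Manifolds are connected, and they are compact except in Section~4. The
Zariski topology is the analytic one. \emph{General} means in a dense
Zariski open set, and \emph{very general} means outside a countable union
of proper analytic subsets. We freely use resolution of singularities and
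the flattening theorem \cite{Hi}. A \emph{fibration} is a dominant
meromorphic map whose holomorphic models have connected general fibers.

An \emph{orbifold} $X^\del=(X,\Delta)$ is a manifold with a $\QQ$-divisor
$\Delta=\sum\delta(D)D$, where $0\le\delta(D)\le1$, whose support
$|\Delta|$ has simple normal crossings. Manifolds are the case $\Delta=0$.
Fix a hermitian metric $\gamma$ on $X\setminus|\Delta|$ which is comparable
to $\sum|x_i|^{-2\delta_i}|dx_i|^2$ in local coordinates with
$\Delta=\sum\delta_i\{x_i=0\}$. A meromorphic section of $S^m\Omega^p_X$
is \emph{regular} if it is bounded for $\gamma$. This means that the
coefficient of $dx_{J_1}\cdots dx_{J_m}$ has a pole of order at most
$\delta_i\cdot\#\{l: i\in J_l\}$ along $x_i=0$, and no other poles. The
regular tensors therefore form a locally free subsheaf
$$\cS^{m,p}(X^\del)\subset S^m\big(\Omega^p_X(\log|\Delta|)\big),$$
and regularity can be tested at the general points of prime divisors.

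A \emph{morphism} $h:Z^\del\to X^\del$ is a holomorphic map with
$h(Z)\not\subset|\Delta|$ such that
$1-\delta_Z(E)\le(1-\delta(D))\ord_Eh^*D$ for all prime divisors with
$h(E)\subset D$. Near a general point of any prime divisor $E=\{z=0\}$,
the equations of the components of $\Delta$ pull back to units times powers
of $z$, and one reads off that $h^*\gamma\le C\gamma_Z$ there. Thus
morphisms pull regular tensors back to regular tensors.

A \emph{model} of $X^\del$ is a bimeromorphic morphism
$\mu:(X',\Delta')\to X^\del$ with $\mu_*\Delta'=\Delta$. It has the same
regular tensors as $X^\del$. Any log resolution becomes a model when its
exceptional divisors are given coefficient one, and our models will be
chosen in this way.

A proper holomorphic fibration $g:X\to T$ is \emph{transversal} at $t$ if
$g$ and its restrictions to the strata of $|\Delta|$ are submersions along
$X_t$. This holds for general $t$, and we then put
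$X_t^\del=(X_t,\Delta|_{X_t})$.

The field $\cM(X)$ of meromorphic functions is finitely generated, and
$u_1,\dots,u_p\in\cM(X)$ are algebraically independent exactly when
$du_1\wedge\dots\wedge du_p\not\equiv0$; see \cite[\S3]{Ue}. Call a
subfield $F\supset\CC$ \emph{closed} if it is algebraically closed in
$\cM(X)$. By Stein factorization, closed subfields correspond to fibrations
of $X$ onto projective varieties, up to birational change of the base. Any
meromorphic map from $X$ to a projective variety defines a closed subfield,
namely the closure of the function field of its image.

\begin{definition}
Let $F$ be a closed subfield with transcendence basis $u_1,\dots,u_p$, and
put $\omega=du_1\wedge\dots\wedge du_p$. Let $R_m(F)$ be the space of
regular tensors on $X^\del$ that are meromorphic multiples of $\omega^m$.
We say that $F$, or any map defining $F$, is of general type if for some
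$m$ there are $p$ algebraically independent quotients of elements of
$R_m(F)$. The largest $p\ge0$ for which such an $F$ exists is denoted by
$\ess(X^\del)$. We call $X^\del$ special if $\ess(X^\del)=0$.
\end{definition}

To compare this with orbifold bases, let $(X',\Delta')$ be a model and
$f:X'\to Y$ a holomorphic fibration onto a projective manifold with
$\CC(Y)=F$. Let $D$ be a prime divisor mapping onto a prime divisor
$E\subset Y$, and put $e_D=\ord_Df^*E$. Near a general point of $D$ there
are coordinates in which
\begin{equation}\label{nf}
y_1=x_1^{e_D},\qquad y_j=x_j\quad(2\le j\le p),\qquad
\Delta'=\delta'(D)\{x_1=0\}.
\end{equation}
The \emph{orbifold base} of $f$ is $(Y,\Delta_f)$, where
$$\Delta_f=\sum_E\ \min_{f(D)=E}\Big(1-\frac{1-\delta'(D)}{e_D}\Big)\,E.$$
The support of $\Delta_f$ avoids the points at which $f$ is transversal.
We call $f$ \emph{neat} if $|\Delta_f|$ has simple normal crossings and
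every prime divisor of $X'$ whose image in $Y$ has codimension at least two
is exceptional over $X$.

\begin{lemma}\label{base}
{\rm (i)} We have $R_m(F)\subset F\omega^m$. Thus the elements of $R_m(F)$
are pullbacks of rational $m$-canonical forms on $Y$.

{\rm (ii)} We have
$R_m(F)\subset H^0(Y,\lfloor m(K_Y+\Delta_f)\rfloor)$, with equality if $f$
is neat. For neat $f$, the field $F$ is therefore of general type if and
only if $K_Y+\Delta_f$ is big.

{\rm (iii)} There is a neat $f$ whose base dominates any given projective
model of $F$.
\end{lemma}

\begin{proof}
(i) Let $a\omega^m$ be regular. At a general $y\in Y$ the map $f$ is
transversal and the $u_i$ are local coordinates. Along $X'_y$ they extend
to coordinate systems in which $\Delta'$ involves only the other
coordinates. Hence $a$ is holomorphic near the compact connected fiber
$X'_y$, and so is constant on it. Thus $da\wedge\omega=0$ and $a\in F$.

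(ii) A rational $m$-canonical form on $Y$ acquires no pole along a divisor
dominating $Y$. If it has order $r$ along $E$, then in the coordinates
\eqref{nf} it pulls back to a unit times
$x_1^{re_D+m(e_D-1)}(dx_1\wedge\dots\wedge dx_p)^m$. This is regular along
$D$ exactly when $r\ge-m(1-(1-\delta'(D))/e_D)$, which gives the inclusion.
If $f$ is neat, the strict transform of every prime divisor of $X$ is of
one of the two kinds just considered, which gives equality.

(iii) Start with a holomorphic model over the given base, and flatten it by
a projective modification of the base. Modify the base further, so that it
is smooth and the old fibration is unchanged and transversal outside a
simple normal crossing divisor. The main component of the pulled back
family is equidimensional and maps bimeromorphically to $X$. Any log
resolution of it gives a neat $f$.
\end{proof}

We shall use the following theorem of Hacon, McKernan and Xu
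\cite[Theorem~1.3]{HMX}. Given $p$ and a set $J\subset[0,1]$ satisfying the
descending chain condition, there is an $m$ such that
$|\lfloor m(K_Y+B)\rfloor|$ is birational for every projective log
canonical pair $(Y,B)$ of dimension $p$ with coefficients in $J$ and with
$K_Y+B$ big. Every multiple of $m$ then has the same property.

\begin{prop}\label{eff}
Given $n$ and a finite set $I\subset[0,1]\cap\QQ$, there is an integer
$m=m(n,I)$ with the following property. Let $X^\del$ have dimension at most
$n$ and coefficients in $I$, and let $F$ be of general type. Then the image
$Y$ of the map $\phi$ defined by $R_m(F)$ has function field $F$. Moreover
$\phi$ is almost holomorphic: it restricts to a proper, holomorphic and
transversal fibration $X^0\to Y^0$ between dense Zariski open subsets of
$X$ and $Y$.
\end{prop}

\begin{proof}
On a neat model the coefficients of $\Delta_f$ lie in the set of numbers
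$1-(1-\delta)/e$, with $\delta\in I\cup\{0,1\}$ and $e$ a positive integer.
This set satisfies the descending chain condition. The first assertion
follows from Lemma~\ref{base} and the theorem just quoted.

Choose a model $\mu:X'\to X$ such that $f=\phi\circ\mu$ is holomorphic and
$\mu$ is an isomorphism over the set where $\phi$ is holomorphic. Fix
$0\ne\eta_0\in R_m(F)$. Let $Y^0$ be a smooth dense Zariski open set over
which $f$ is transversal and on which $\eta_0$ has no zeros or poles. Take
$x'\in f^{-1}(Y^0)$. By transversality, $\mu^*\eta_0$ is nonzero at $x'$ as
a section of $S^m(\Omega^p_{X'}(\log|\Delta'|))$. Hence $\eta_0$ is nonzero
at $\mu(x')$ as a section of $S^m(\Omega^p_X(\log|\Delta|))$. Every
$\eta\in R_m(F)$ is a holomorphic section of this bundle proportional to
$\eta_0$, so $\eta/\eta_0$ is holomorphic at $\mu(x')$. Thus $\phi$ is
holomorphic there, and $\mu$ maps $f^{-1}(Y^0)$ isomorphically onto a
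Zariski open set $X^0$.
\end{proof}

\section{Additivity for fibrations of general type}

Lu asks in \cite[Question 3.1]{Lu} whether a fibration that is fiberwise of
general type over a fibration of general type is itself of general type.
In $\mathcal C$ this is known \cite{Ca04,Ca11}; see also \cite{Lu2}. We need
it for all compact complex manifolds.

\begin{theorem}\label{add}
Let $F\subset F'$ be closed subfields of $\cM(X)$, with $F$ of general type
on $X^\del$. Suppose that the fibration defined by $F'$ restricts to a map
of general type on the general fiber $X_y^\del$ of the fibration defined by
$F$. Then $F'$ is of general type.
\end{theorem}

We deduce this from a consequence of weak positivity due to Campana and
P\u aun \cite[Theorem 3.4]{CP}; see also \cite[\S4]{Dr}.

\begin{theorem}[Campana--P\u aun]\label{CP}
Let $(W,B)$ be a projective orbifold with $K_W+B$ pseudoeffective, and let
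$g:W\dra Z$ be a fibration onto a projective manifold. Let $B^h$ be the part
of $B$ dominating $Z$. Put $D(g)=\sum(e_D-1)D$, the sum being over the prime
divisors that map onto divisors of $Z$. Then $K_W-g^*K_Z-D(g)+B^h$ is
pseudoeffective.
\end{theorem}

By Lemma~\ref{base}(iii), we can choose the birational model $Z$ so that no
divisor of $W$ has an image of codimension at least two. Then
$g^*K_Z+D(g)$ is the saturation of $g^*K_Z$ in $\Omega_W^{\dim Z}$. This
saturation is independent of the model.

\begin{proof}[Proof of Theorem~\ref{add}]
We may assume $\CC\ne F\ne F'$. Choose a smooth projective model $Y$ of $F$
on which some $R_m(F)$ defines a birational morphism onto its image. Let
$H$ be the pullback of the hyperplane class, and put $q=\dim Y$. Passing to
a model, we may assume that $X\to Y$ is holomorphic. Choose a neat
fibration $f:X'\to W$ defining $F'$, with a morphism $g:W\to Y$. Write
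$B=\Delta_f=B^h+B^v$, where $B^h$ is the part dominating $Y$. By
Lemma~\ref{base} we must show that $K_W+B$ is big.

\emph{Step 1.} For general $y$, the fibration $f_y:X'_y\to W_y$ satisfies
$\Delta_{f_y}\le B|_{W_y}$. Indeed, let $\Sigma\subset W$ be a divisor
outside which $f$ is transversal. Then $\Delta_{f_y}$ is supported in
$\Sigma\cap W_y$. Let $E$ be a component of $\Sigma$ dominating $Y$, and
let $D$ be a divisor computing its coefficient in $B$. There is a dense
Zariski open set $E^0\subset E$, submersive over $Y$, each point of which
lies below a point of $D$ where \eqref{nf} holds. There we may take the
last $q$ coordinates of $W$ to come from $Y$, so that \eqref{nf} restricts
to the fibers with the same $e_D$ and $\delta'(D)$. For general $y$, every
component of $E\cap W_y$ meets $E^0$. The inequality follows.

By hypothesis $f_y$ is of general type. So $K_{W_y}+B|_{W_y}$ is big by
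Lemma~\ref{base}(ii). Since $H$ is big, there is an integer $c>0$ for which
$K_W+B+c\,g^*H$ is big.

\emph{Step 2.} Let $N$ be the saturation of $g^*K_Y$ in $\Omega^q_W$. For
general $G\in|cH|$, the pair $(W,B+g^*G)$ is an orbifold by Bertini's
theorem, and the part of its boundary dominating $Y$ is $B^h$. By Step~1
and Theorem~\ref{CP},
$$P=K_W-N+B^h$$
is pseudoeffective.

\emph{Step 3.} We claim that every nonzero $\eta\in R_m(F)$, viewed as a
rational section of $N^{\otimes m}$, satisfies
$\operatorname{div}\eta+mB^v\ge0$. It has no pole along a divisor
dominating $Y$. Let $E$ be any other prime divisor of $W$. Choose $D$
computing its coefficient in $B$, and put $e=e_D$ and $\delta=\delta'(D)$.
Near a general point of $E$ write $\eta=b\nu^m$, where $\nu$ generates $N$.
In the coordinates \eqref{nf} for $f$ we have $\nu=dy_1\wedge\alpha+\beta$,
where $\alpha$ and $\beta$ do not involve $dy_1$ and do not both vanish at
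the point. Then $f^*\nu=ex_1^{e-1}dx_1\wedge f^*\alpha+f^*\beta$ has
orbifold norm at least a positive constant times $|x_1|^{e-1+\delta}$.
As $f^*\eta$ is bounded,
$$e\,\ord_Eb+m(e-1+\delta)\ge0.$$
This is the claim along $E$.

The divisors $\operatorname{div}\eta+mB^v$ have the form $M+g^*H_\eta$,
where $M$ is fixed and $H_\eta$ runs through a base point free subsystem of
$|H|$. Hence $M\ge0$ and $m(N+B^v)\sim_\QQ M+g^*H$. Since
$K_W+B=P+N+B^v$, we obtain
$$(1+mc)(K_W+B)\sim_\QQ(K_W+B+c\,g^*H)+mcP+cM.$$
The right side is big.
\end{proof}

Next we restrict fibrations of general type to the members of a covering
family. The estimate \eqref{bound} will be used again in Section~5.

\begin{lemma}\label{res}
Let $f:X\dra Y$ be a fibration of general type on $X^\del$. Let
$\pi:\hat X\to X$ be a surjective holomorphic map from a manifold, such that
$\hat D=\pi^{-1}|\Delta|$ has simple normal crossings. Let $g:\hat X\to T$
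be a holomorphic fibration. For general $t$, let $F_t\subset\cM(\hat X_t)$
be the closed subfield defined by $f\circ\pi$, and let $d$ be its
transcendence degree.

Then, for some $m$, there are nonzero rational $m$-canonical forms
$\eta'_0,\dots,\eta'_d$ of the field $F_t$, with
$\eta'_1/\eta'_0,\dots,\eta'_d/\eta'_0$ algebraically independent, such that
\begin{equation}\label{bound}
|\eta'_i(v_1\wedge\dots\wedge v_d)|\le C\prod_j|\pi_*v_j|_\gamma^m
\end{equation}
for vectors $v_j$ tangent to $\hat X_t\setminus\hat D$. In particular, if
$\hat X=X$, the restriction of $f$ to the general fiber $X_t^\del$ is of
general type.
\end{lemma}

\begin{proof}
Choose nonzero regular tensors $\eta_i=u_ia\,\omega^m$ for $0\le i\le p$,
where $u_0=1$ and $u_1,\dots,u_p$ is a transcendence basis of $\CC(Y)$.
Pull everything back to $\hat X$. After renumbering, $du_1,\dots,du_d$ are
independent along the general fiber of $g$. For $j>d$ there are meromorphic
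functions $c_{jk}$ such that $\tau_j=du_j-\sum_{k\le d}c_{jk}du_k$ vanishes
along the fibers. Then $\tau=\tau_{d+1}\wedge\dots\wedge\tau_p$ is a nonzero
meromorphic section of $g^*\Omega_T^{p-d}$, and
$\omega=du_1\wedge\dots\wedge du_d\wedge\tau$.

For general $t$, the map $g$ is transversal at $t$ with respect to
$\hat D$, and $a$, the $u_i$, $\tau$ and $du_1\wedge\dots\wedge du_d$ have
well defined nonzero restrictions to $\hat X_t$. Choose tangent vectors
$\xi_1,\dots,\xi_{p-d}$ at $t$ such that the meromorphic function
$\tau(\xi)$ on $\hat X_t$ is not zero. Put
$$\eta'_i=u_i\,a\,\tau(\xi)^m(du_1\wedge\dots\wedge du_d)^m
\quad\mbox{on }\hat X_t,\qquad 0\le i\le d.$$
Locally along the compact fiber, lift the $\xi_k$ to holomorphic vector
fields $\tilde\xi_k$ tangent to $\hat D$. Logarithmic vector fields have
bounded length for $\pi^*\gamma$. Moreover
$$\eta'_i(v_1\wedge\dots\wedge v_d)=
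\eta_i(v_1\wedge\dots\wedge v_d\wedge
\tilde\xi_1\wedge\dots\wedge\tilde\xi_{p-d}).$$
So the boundedness of $\eta_i$ gives \eqref{bound}. In particular the
$\eta'_i$ are regular on $(\hat X_t,\hat D|_{\hat X_t})$, and
Lemma~\ref{base}(i) shows that they are forms of the field $F_t$.
\end{proof}

\begin{theorem}\label{max}
Every orbifold $X^\del$ has a closed subfield $F(X^\del)$ of general type
which contains all the others.
\end{theorem}

\begin{proof}
Let $F_1$ be of general type with transcendence degree $\ess(X^\del)$, and
pass to a model on which its fibration is holomorphic. Let $F_2$ be of
general type, and let $F'$ be the closure of $F_1F_2$. On the general fiber
of the fibration of $F_1$, the fields $F_2$ and $F'$ induce the same closed
subfield. It is of general type by Lemma~\ref{res}. So $F'$ is of general
type by Theorem~\ref{add}, and hence $F'=F_1$.
\end{proof}

We call the fibration defined by $F(X^\del)$ the \emph{core} of $X^\del$.
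So far we know nothing about its fibers.

\section{The canonical fibration in families}

In this section $X$ and $T$ need not be compact, and $\Delta$ has finitely
many components.

\begin{theorem}\label{rel}
Let $g:X\to T$ be a proper holomorphic fibration of complex manifolds, with
an orbifold structure $\Delta$ on $X$. Then $\ess(X_t^\del)$ is constant
for general $t$. There are a proper modification $T'\to T$, a vector bundle
$\cU$ on $T'$ and a meromorphic map $\psi:X\dra\PP(\cU^\vee)$ over $T$ whose
restriction to the general fiber $X_t^\del$ is its core. If $T$ is
projective, then $\PP(\cU^\vee)$ can be taken projective.
\end{theorem}

\begin{proof}
Let $m$ be the integer given by Proposition~\ref{eff} for the dimension of
the fibers and the coefficients of $\Delta$. Let $\cS_g^{m,p}$ be the image
of $\cS^{m,p}(X^\del)$ in $(S^m\Omega^p_{X/T})(m|\Delta|)$. It is coherent.
Over the set where $g$ is transversal it is locally free, and it restricts
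to $\cS^{m,p}(X_t^\del)$ on the fibers. By Grauert's theorem the sheaves
$R^ig_*\cS_g^{m,p}$ are coherent on $T$.

Let $T^0$ be a dense Zariski open set over which $g$ is transversal and all
these direct images are locally free, for all $p$. By base change, the
fiber of $\cE_p=g_*\cS_g^{m,p}$ at $t\in T^0$ is
$H^0(X_t,\cS^{m,p}(X_t^\del))$. For $t\in T^0$ put
$$p(t)=\ess(X_t^\del),\qquad R_t=R_m(F(X_t^\del)),\qquad r(t)=\dim R_t.$$
By our choice of $m$, the space $R_t$ defines the core of $X_t^\del$.

The pair $(p(t),r(t))$ takes finitely many values. Let $(p,r)$ be the
lexicographically largest value that is taken on a Zariski dense subset of
$T$. After shrinking $T^0$ we have
\begin{equation}\label{lex}
(p(t),r(t))\le(p,r)\quad\mbox{lexicographically, for all }t\in T^0.
\end{equation}
Equality holds on a Zariski dense set $S\subset T^0$. We may assume $p>0$.

After a proper modification of $T$, which is an isomorphism over $T^0$, the
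pullback of $\cE_p$ modulo torsion is a vector bundle. Let $G$ be its
Grassmann bundle of $r$-dimensional subspaces. It is proper over $T$. Put
$$\Sigma=\{[R_t]:t\in S\}\subset G.$$
The image in $T$ of the Zariski closure of $\Sigma$ is analytic and contains
$S$, so it equals $T$. Hence some irreducible component $B$ of this closure
maps onto $T$. The set $\Sigma\cap B$ is Zariski dense in $B$.

Let $T'$ be a resolution of $B$ and $\cU$ the tautological bundle on $T'$.
Let $X'$ be a resolution of the main component of $X\times_TT'$, unchanged
over $T^0$. On $X'$, evaluation of sections maps the pullback of $\cU$ to
the pullback of $\cS_g^{m,p}$ modulo torsion. For $b\in T'$ over
$t\in T^0$, consider the following conditions on the space $\cU_b$ of
regular tensors on $X_t^\del$.
\begin{itemize}
\item[(a)] The subsheaf generated by $\cU_b$ has rank one.
\item[(b)] The meromorphic map $\psi_b$ that $\cU_b$ then defines has
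generic rank $p$.
\item[(c)] This subsheaf is generically the $m$-th power of the line of
$p$-forms pulled back by $\psi_b$.
\end{itemize}
All three hold at the points lying over $\Sigma$, and these points are
Zariski dense in $T'$.

We claim that all three hold for general $b$. Each of them prescribes the
generic value on the fiber $X'_b$ of a rank. For (a) it is the rank of the
evaluation map. Once (a) is known for general $b$, evaluation defines a
meromorphic map $\psi:X'\dra\PP(\cU^\vee)$, and (b) concerns the rank of
its relative differential. Once (b) is known, (c) concerns the rank of the
sum of two rank one subsheaves. Each of these ranks takes its generic value
on a dense Zariski open subset of $X'$. Since $X'\to T'$ is proper, that
subset meets the general fiber. So each condition either holds for general
$b$ or fails for general $b$. The density of the points over $\Sigma$
excludes the second possibility, and the claim follows.

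For general $b$, conditions (a)--(c) say that $\psi_b$ defines a closed
subfield $F_b$ of general type on $X_t^\del$, of transcendence degree $p$,
with $\cU_b\subset R_m(F_b)$. By \eqref{lex} and Theorem~\ref{max} we get
$p(t)=p$ and $F_b=F(X_t^\del)$. A second use of \eqref{lex} gives
$\cU_b=R_t$.

Thus a general point of $B$ is determined by its image in $T$. It follows
that $T'\to T$ and $X'\to X$ are proper modifications, and $\psi$ is the
required map. If $T$ is projective, a further modification makes $T'$
projective, and then so is $\PP(\cU^\vee)$.
\end{proof}

The exceptional fibers of a smooth family can only have larger cores. The
counting of sections in the proof is of the kind used in \cite{LS}.

\begin{theorem}\label{usc}
If in Theorem~\ref{rel} the map $g$ is transversal at every point, then
$\{t\in T:\ess(X_t^\del)\ge k\}$ is a closed analytic set for every $k$.
\end{theorem}

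\begin{proof}
Let $p$ be the general value. It suffices to show that
$\ess(X_t^\del)\ge p$ for every $t$. Indeed, for $k>p$ the set in question
lies in a proper analytic subset, and we conclude by induction on $\dim T$,
pulling the family back to resolutions of the components of that subset.

We may assume that $p>0$, that $T$ is a disc, and that the point is $t=0$.
The proof of Theorem~\ref{rel} gives sections $\eta_0,\dots,\eta_p$ of
$\cS_g^{m,p}$ near $X_0$ which are meromorphic multiples of $\omega^m$,
where $\omega\not\equiv0$ is the wedge product of the relative
differentials $d(\eta_i/\eta_0)$. Multiply $\omega$ by a power of $t$ so
that $\omega_0=\omega|_{X_0}$ is defined and nonzero.

Let $\cR_k$ be the module of germs along $X_0$ of sections of
$\cS_g^{km,p}$ that are meromorphic multiples of $\omega^{km}$. It is free
of finite rank over $\CC\{t\}$. Its rank is at least $\binom{k+p}{p}$,
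because the monomials of degree $k$ in the $\eta_i$ are independent. The
kernel of its restriction to $X_0$ is $t\cR_k$. Fix $\sigma\in\cR_1$ with
$\sigma|_{X_0}\ne0$. Then
$$V_k=\{(s/\sigma^k)|_{X_0}:s\in\cR_k\}\subset\cM(X_0)$$
has dimension at least $\binom{k+p}{p}$, and $V_k\subset V_{k+1}$.

The poles of the functions in $V_k$ are bounded by $k$ times the zero
divisor of the logarithmic tensor $\sigma|_{X_0}$. Let $Y$ be a smooth
projective model of the closure of the field generated by all the $V_k$.
On a holomorphic model of $X_0\dra Y$, every prime divisor of $Y$ is the
image of a prime divisor. Hence $V_k\subset H^0(Y,kD)$ for a fixed divisor
$D$, and so $\dim Y\ge p$. Thus some $V_k$ contains algebraically
independent functions $w_1,\dots,w_p$.

By Lemma~\ref{base}(i), the identity $d(s/\sigma^k)\wedge\omega=0$ holds on
the general fiber, hence on $X_0$. So $dw_i\wedge\omega_0=0$ for each $i$,
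and $\omega_0$ is a multiple of $dw_1\wedge\dots\wedge dw_p$. The regular
tensors $\sigma^k$ and $w_i\sigma^k$ on $X_0^\del$ now show that
$\ess(X_0^\del)\ge p$.
\end{proof}

\section{The canonical special fibration}

We return to compact $X$ and come to the main theorem.

\begin{theorem}\label{Main}
Let $X$ be any compact complex manifold of dimension $n$, with any orbifold
structure $\Delta$, possibly zero. The core $c:X\dra C$ of $X^\del$ is a
fibration onto a projective variety of dimension $\ess(X^\del)$. It
restricts to a proper holomorphic fibration $X^0\to C^0$ between dense
Zariski open sets, and has the following properties.

{\rm (1)} The fiber $X_y^\del$ is special for every $y\in C^0$.

{\rm (2)} There is a countable union $\Theta$ of proper subvarieties of $C$
such that $c\circ h$ is of general type for every morphism
$h:Z^\del\to X^\del$ whose image meets $X^0\setminus c^{-1}(\Theta)$. In
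particular, if $Z^\del$ is special, then $h(Z)$ lies in a fiber of $c$.

{\rm (3)} The general fiber of $c$ has positive dimension if and only if
$\kappa(K_X+\Delta)<n$.

{\rm (4)} The orbifold base of a neat model of $c$ is of general type, or
is a point. Every fibration of general type factors through $c$.

{\rm (5)} The map $c$ is defined by a space of sections of
$\cS^{m,\dim C}(X^\del)$, where $m$ depends only on $n$ and on the set of
coefficients of $\Delta$.

Up to bimeromorphic change of the base, $c$ is the only fibration of
general type with special general fibers. It is also the only almost
holomorphic fibration satisfying {\rm (1)} and the last assertion of
{\rm (2)}.
\end{theorem}

For $\Delta=0$, a resolution of any subvariety of $X$ is a morphism. So (2)
contracts every special subvariety through a very general point. Part (4)
of \cite[Theorem 4.1]{Lu}, on special suborbifolds of the base, is obtained
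by applying (2) and (3) to the orbifold base. We do not claim that $\Theta$
can be taken Zariski closed. Already for projective $X$ of general type,
that would be a form of Lang's conjecture.

Part (1) is a case of the following formula.

\begin{lemma}\label{sum}
If $f:X\dra Y$ is a fibration of general type, then
$\ess(X^\del)=\dim Y+\ess(X_y^\del)$ for general $y$.
\end{lemma}

\begin{proof}
By Proposition~\ref{eff} we may make $f$ holomorphic and $Y$ smooth without
changing the general fiber. Let $p$ be the general value of
$\ess(X_y^\del)$. The image of the map $\psi$ of Theorem~\ref{rel} is a
projective variety of dimension $\dim Y+p$ dominating $Y$. The closed
subfield defined by $\psi$ is of general type by Theorem~\ref{add}. Hence
$\ess(X^\del)\ge\dim Y+p$.

Conversely, $f$ factors through the core, so the core has generic rank
$\ess(X^\del)-\dim Y$ on $X_y$. It is of general type there by
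Lemma~\ref{res}. This gives the opposite inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
Theorem~\ref{max}, Proposition~\ref{eff} and Lemma~\ref{base} give the
almost holomorphic map $c$, transversal over $C^0$, together with (4) and
(5). Part (3) follows from
$\cS^{m,n}(X^\del)=\mathcal O_X(\lfloor m(K_X+\Delta)\rfloor)$. Applying
Lemma~\ref{sum} to $c$ and shrinking $C^0$, we get (1).

For (2), call an irreducible subvariety $V\subset C$ of dimension $d$ which
meets $C^0$ \emph{good} if it carries nonzero rational $m$-canonical forms
$\eta'_0,\dots,\eta'_d$, for some $m$, such that
\begin{itemize}
\item the quotients $\eta'_1/\eta'_0,\dots,\eta'_d/\eta'_0$ are
algebraically independent;
\item for some smooth dense Zariski open set $V^*\subset V\cap C^0$, the
pullbacks of the $\eta'_i$ to $c^{-1}(V^*)\setminus|\Delta|$ are bounded
for the restriction of $\gamma$.
\end{itemize}
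Suppose that the image $V$ of $c\circ h$ is good. Then the $\eta'_i$ pull
back to nonzero meromorphic tensors on $Z$ which are bounded with respect
to $h^*\gamma$ on a dense open set. They are regular because $h$ is a
morphism. Hence $c\circ h$ is of general type. It remains to find a
$\Theta$ containing all the subvarieties that meet $C^0$ and are not good.

The integral subschemes of $C$ meeting $C^0$ are parametrized by countably
many irreducible quasiprojective subvarieties $T^\circ$ of the Hilbert
scheme. If the universal family over $T^\circ$ does not dominate $C$, put
the closure of its image into $\Theta$. Otherwise we show that its general
member is good. Noetherian induction on $T^\circ$ then completes the
construction of $\Theta$.

Take smooth projective models $T$ of $T^\circ$ and $\hat V$ of the
universal family, with morphisms $\hat V\to T$ and $\hat V\to C$. Take a
model $X'$ of $X$ on which $c$ is holomorphic and which agrees with $X^0$
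over $C^0$. Let $\hat X$ be a resolution of the main component of
$X'\times_C\hat V$ on which the preimage of $|\Delta|$ has simple normal
crossings. By transversality we may leave the part over $C^0$ unchanged.
Then $\pi:\hat X\to X$ is surjective and $\hat X\to T$ is a fibration.

For general $t$, the map $\hat V_t\to V_t$ is birational. Over a dense open
set $V_t^*\subset V_t$, the map $\pi$ identifies $\hat X_t$ with
$c^{-1}(V_t^*)$. The fibers of $c$ are connected, so the field $F_t$ of
Lemma~\ref{res} is $\CC(V_t)$. The estimate \eqref{bound} says that $V_t$
is good. This proves (2).

Finally, let $f$ be a fibration of general type with special general
fibers. By Lemma~\ref{sum} its field has transcendence degree
$\ess(X^\del)$, and so equals $F(X^\del)$. If instead $f$ is almost
holomorphic and satisfies (1) and the last assertion of (2), then the
fibers of $f$ and of $c$ through a very general point contain each other.
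In both cases $f$ is equivalent to $c$.
\end{proof}

Campana proved that the very general fiber of the algebraic reduction of a
manifold in $\mathcal C$ is special \cite{Ca04}. For threefolds of algebraic
dimension one, the possible fibers were listed by Kawai \cite{Kaw}; see also
\cite[\S12]{Ue}. We can now treat all compact complex manifolds.

\begin{theorem}\label{algred}
Let $a:X\to A$ be a holomorphic model of the algebraic reduction of a
compact complex manifold. For every orbifold structure on $X$, the general
fiber $X_t^\del$ is special. In particular, $X_t$ dominates no positive
dimensional variety of general type, and its Albanese map is surjective.
\end{theorem}

\begin{proof}
Here $A$ is a projective manifold with $\CC(A)=\cM(X)$. Theorem~\ref{rel}
gives a meromorphic map from $X$ onto a projective variety of dimension
$\dim A+\ess(X_t^\del)$. Hence $\ess(X_t^\del)=0$.

Now take $\Delta=0$. A dominant map onto a variety of general type is of
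general type, as one sees by pulling back pluricanonical forms. If the
Albanese image of $X_t$ were a proper subvariety, it would dominate a
positive dimensional variety of general type by \cite[Theorem 10.9]{Ue}.
\end{proof}

Since $\PP^1$ is special, the core of a manifold still contracts the
rational curves through a very general point. The corresponding statement
of \cite{Lu} about the Iitaka fibration does not extend.

\begin{example}\label{ex1}
This construction goes back to Blanchard, Calabi and Atiyah; see \cite{Fe}.
The twistor space $Z\to\PP^1$ of a flat four-dimensional torus is the
quotient of $\mathcal O(1)^{\oplus2}$ by a lattice of sections. So
$K_{Z/\PP^1}$ is the pullback of $\mathcal O(-2)$. Let $C\to\PP^1$ be a
hyperelliptic curve of genus three. Then $K_C$ is the pullback of
$\mathcal O(2)$, and $X=Z\times_{\PP^1}C$ has trivial canonical bundle.
Tori are special, so the core of $X$ is $X\to C$. Thus $\kappa(X)=0$
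although $X$ is not special. Theorems 3.4 and 3.5 of \cite{Lu} therefore
fail outside $\mathcal C$.
\end{example}

Lastly we show that $\ess$ cannot be replaced by $\kappa'_+$. The tori
below are Griffiths intermediate Jacobians, and the form $\alpha$ comes
from Griffiths transversality.

\begin{example}\label{ex2}
Let $q$ be the bilinear form of $x^2+y^2-z^2$ on $\RR^3$, extended
bilinearly to $\CC^3$. The six vectors
$n_k=(\sqrt2\cos\frac{k\pi}3,\sqrt2\sin\frac{k\pi}3,1)$ are the unit normals
of a right-angled hyperbolic hexagon. Their products are $1,0,-2,-3$, so
they span a lattice $\Lambda$ preserved by the reflections in the sides.
Let $\Gamma$ be the orientation preserving subgroup of this reflection
group. Then $\HH/\Gamma$ is $\PP^1$ with six cone points of order two. Let
$\chi:\Gamma\to\{\pm1\}$ be $-1$ on the six generating half-turns. The curve
$C=\HH/\ker\chi$ has genus two.

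Parametrize the conic $q=0$ by the usual quadratic map $e(\tau)$. Then
$e(s\tau)=s'(\tau)\,s\,e(\tau)$ for $s\in\Gamma$, and $q(e,\bar e)\ne0$ on
$\HH$. For $(\tau,v)\in\HH\times\CC^3$ put
$$z_1=q(v,e(\tau)),\qquad z_2=q(v,e'(\tau)),\qquad z_3=q(\bar v,e(\tau)).$$
If $z_1=z_2=0$, then $v\in\CC e(\tau)$, and $z_3=0$ then forces $v=0$. So
$(\tau,z_1,z_2,z_3)$ are global coordinates. We use them to define a new
complex structure on $\HH\times\CC^3$.

The translations of $v$ by $\Lambda+i\Lambda$ are holomorphic, and so is
the action $s(\tau,v)=(s\tau,\chi(s)sv)$ of $\Gamma$. The quotient by the
group they generate is compact and has finite quotient singularities. Let
$X$ be a resolution. The fibration $X\to\PP^1$ has tori as general fibers,
and $v=0$ gives a section. Its orbifold base is therefore $(\PP^1,0)$. By
Theorem~\ref{Main}(2) the core factors through this fibration, so $X$ is
special.

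On the other hand, the holomorphic form
$$\alpha=dz_1-z_2\,d\tau=q(dv,e(\tau))$$
is invariant under the translations, and
$s^*\alpha=\chi(s)s'(\tau)\alpha$. Let $\varphi_0\,d\tau$ and
$\varphi_1\,d\tau$ be a basis of $H^0(C,K_C)$. Both are odd under the
hyperelliptic involution, so $\varphi_0\alpha$ and $\varphi_1\alpha$ are
$\Gamma$-invariant. Invariant forms extend to resolutions of quotient
singularities. We obtain two linearly independent holomorphic one-forms on
$X$ lying in one saturated line subsheaf $L\subset\Omega^1_X$. Since $L$ is
trivial on the general fiber, $\kappa(L)=1$. Thus $\kappa'_+(X)\ge1$, while
$\ess(X)=0$.

Suppose that \cite[Theorem 4.1]{Lu} held for $X$, with specialness read as
$\kappa'_+=0$. By its part (2) the fibration would contract the tori, so it
would be either constant or the map to $\PP^1$. The first possibility
contradicts its part (1), and the second its part (4).
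\end{example}

\begin{thebibliography}{HMX}

\bibitem[Ca04]{Ca04} F. Campana, \emph{Orbifolds, special varieties and
classification theory}, Ann. Inst. Fourier \textbf{54} (2004), 499--630;
appendix, 631--665.

\bibitem[Ca11]{Ca11} F. Campana, \emph{Orbifoldes g\'eom\'etriques
sp\'eciales et classification bim\'eromorphe des vari\'et\'es
k\"ahl\'eriennes compactes}, J. Inst. Math. Jussieu \textbf{10} (2011),
809--934.

\bibitem[Ca26]{Ca26} F. Campana, \emph{Bogomolov decomposition and compact
K\"ahler manifolds of algebraic dimension zero}, arXiv:2605.19713.

\bibitem[CP]{CP} F. Campana and M. P\u aun, \emph{Foliations with positive
slopes and birational stability of orbifold cotangent bundles}, Publ. Math.
IH\'ES \textbf{129} (2019), 1--49; arXiv:1508.02456.

\bibitem[Dr]{Dr} S. Druel, \emph{On foliations with nef anti-canonical
bundle}, Trans. Amer. Math. Soc. \textbf{369} (2017), 7765--7787.

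\bibitem[Fe]{Fe} T. Fei, \emph{A construction of non-K\"ahler Calabi--Yau
manifolds and new solutions to the Strominger system}, Adv. Math.
\textbf{302} (2016), 529--550.

\bibitem[HMX]{HMX} C. Hacon, J. McKernan and C. Xu, \emph{ACC for log
canonical thresholds}, Ann. of Math. \textbf{180} (2014), 523--571.

\bibitem[Hi]{Hi} H. Hironaka, \emph{Flattening theorem in complex-analytic
geometry}, Amer. J. Math. \textbf{97} (1975), 503--547.

\bibitem[Kaw]{Kaw} S. Kawai, \emph{On compact complex analytic manifolds of
complex dimension 3, II}, J. Math. Soc. Japan \textbf{21} (1969), 604--616.

\bibitem[LS]{LS} D. Lieberman and E. Sernesi, \emph{Semicontinuity of
$L$-dimension}, Math. Ann. \textbf{225} (1977), 77--88.

\bibitem[Lu]{Lu} S. S.-Y. Lu, \emph{The Kobayashi pseudometric on algebraic
manifold and a canonical fibration}, arXiv preprint, June 2002.

\bibitem[Lu2]{Lu2} S. S.-Y. Lu, \emph{A refined Kodaira dimension and its
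canonical fibration}, arXiv:math/0211029.

\bibitem[Ue]{Ue} K. Ueno, \emph{Classification theory of algebraic varieties
and compact complex spaces}, Lecture Notes in Math. \textbf{439}, Springer,
1975.

\end{thebibliography}

\end{document}
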